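\documentclass[11pt]{article}

\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\bbox}{\vrule height7pt width4pt depth1pt}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{On the number of points needed to pierce the lines\\ determined by $n$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ non-collinear points in the real or complex plane, and let
$R$ be a set disjoint from $P$ that meets every line determined by $P$.
Erd\H os and Purdy asked how small $R$ can be. We show that $|R| \geq \frac{4}{9}n+1$.
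The previous bound was about $\frac{1}{3}n$, and in the complex plane $\frac{1}{2}n+1$
points may suffice. For sets spanning complex $d$-space we determine the least possible
ratio $|R|/n$ asymptotically in $d$: it is $(\frac{1}{2}-o(1))d$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

By the Motzkin--Rabin theorem (see \cite{Ch70}), a non-collinear set of red and blue
points in the real plane always spans a line on which only one color appears.
The theorem does not say which color this is. Gr\"unbaum and Motzkin \cite{Gr75}, and
independently Erd\H os and Purdy \cite{EP78}, asked how large a majority of blue points
forces a blue line.

Let us say that a set $R$ \emph{pierces} the lines determined by a set $P$ if
$R \cap P=\emptyset$ and every line through two points of $P$ contains a point of $R$.
The question is then the following.

\medskip
\emph{How many points are needed to pierce the lines determined by $n$ non-collinear points?}
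\medskip

The lines determined by a regular $n$-gon are pierced by $n$ points at infinity, and we
know of no real construction that does better by more than an additive constant.
That $n-O(1)$ points are necessary is known in two special cases. If $R$ lies on a line
that misses $P$, this is Ungar's theorem on the number of directions \cite{Ungar82}.
If $P$ is in general position, then counting gives $|R| \geq n-1$, and in fact
$|R| \geq n$ for $n>4$ \cite{ABKPR08}.

In the second case the extremal sets have been studied as well.
Mili\'cevi\'c \cite{M20}, and Keller and Pinchasi \cite{KP19}, conjectured that
$P \cup R$ lies on a cubic curve whenever $P$ is in general position and $|R|=n$.
Keller and Pinchasi proved this when the piercing points lie outside the corresponding
segments, and Bhore and Swanepoel \cite{BS26} proved it for $n=5$.
In Section~\ref{sec:six} we observe that the conjecture fails for $n=6$, so that small
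values of $n$ have to be excluded from it.

Without assumptions on $P$ or $R$ much less is known. Pinchasi \cite{Pinchasi13} proved
that $|R| \geq (n-1)/3$, and to the best of our knowledge the constant $1/3$ has not been
improved since. It can also be reached by a different route. The \emph{degree} $\deg(p)$
of a point $p \in P$ is the number of lines determined by $P$ that pass through $p$.
Different lines through $p$ are pierced by different points, and so
\begin{equation}\label{eq:degree}
|R| \geq \deg(p) \qquad \mbox{for every } p \in P.
\end{equation}
An inequality of Langer \cite{Langer03} implies that some point has degree at least
$n/3+1$ (see Han \cite{Han17}). Dirac's conjecture, which is open, would replace this by
$n/2-O(1)$ in the real plane. Langer's inequality holds in the complex plane too, and
there the bound $n/3+1$ on the degree is attained for arbitrarily large $n$, by the Fermat
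configurations. Hence (\ref{eq:degree}) alone cannot give more over $\C$.

Over $\C$ there is also a construction that is twice as good as the regular polygon.
We describe it in every dimension $d \geq 2$. Let $e_0, \ldots, e_d$ be a basis of
$\C^{d+1}$, let $\Omega$ be the group of roots of unity of some order $k \geq 2$, and
consider the following subsets of the projective space $\CP^d$:
\begin{equation}\label{eq:example}
P=\{e_0+\omega e_i : 1 \leq i \leq d,\ \omega \in \Omega\}, \qquad
R=\{e_0\} \cup \{e_i-\omega e_j : 1 \leq i<j \leq d,\ \omega \in \Omega\}.
\end{equation}
The line through $e_0+\omega e_i$ and $e_0+\omega' e_j$ contains $e_0$ if $i=j$, and it
contains $\omega e_i-\omega' e_j$ otherwise. Thus $P$ is a set of $n=dk$ points spanning
$\CP^d$ whose lines are pierced by $\frac{d-1}{2}n+1$ points. We expect this to be
essentially optimal.

\begin{conjecture}\label{conjecture:complex}
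If $P$ is a set of $n$ points that spans $\CP^d$ and $R$ pierces the lines determined by
$P$, then $|R| \geq \frac{d-1}{2}n-O_d(1)$.
\end{conjecture}

Our main result is a new lower bound for the problem of Erd\H os and Purdy.

\begin{theorem}\label{theorem:main}
Let $P$ be a set of $n$ non-collinear points in the real or complex projective plane.
If $R$ pierces the lines determined by $P$, then
$$|R| \geq \frac{4}{9}n+1.$$
\end{theorem}

Equivalently, if the blue points are not collinear and there are at least $9/4$ times as
many blue points as red points, then there is a line with two or more blue points and no
red point. For even $n \leq 16$ we have $\lceil 4n/9 \rceil=n/2$, so by (\ref{eq:example})
the theorem is tight in the complex plane for these values.

In higher dimensions we prove Conjecture~\ref{conjecture:complex} up to a factor of $0.85$
for every $d$, and up to a factor that tends to $1$ as $d$ grows.

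\begin{theorem}\label{theorem:space}
Let $P$ be a set of $n$ points that spans $\CP^d$, where $d \geq 2$. If $R$ pierces the
lines determined by $P$, then $|R| \geq \frac{2+\sqrt{2}}{8}(d-1)n$.
If moreover $d \geq 11$, then
$$|R| \geq \frac{d+1-\sqrt{d+1}}{2}\, n.$$
\end{theorem}

These theorems do not settle the planar problem. In the complex plane the best constant now
lies between $4/9$ and $1/2$. In the real plane it lies between $4/9$ and $1$, and
(\ref{eq:example}) shows that an argument going beyond $1/2$ has to be specific to the reals.

There are two steps in the proof of Theorem~\ref{theorem:main}. In the first we put $P$ in
\emph{radial isotropic position}, in the sense of Barthe \cite{Barthe98} and
Forster \cite{Forster02}. This position was applied to collinearities by Dvir, Saraf, and
Wigderson \cite{DSW17}. De Borbon and Panov \cite{dBP26}, and Kroeker and Lund \cite{KL26},
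used it to give elementary proofs of Langer's inequality and its generalizations, and we
repeat their second moment computation. The point of our first step is that isotropy can
also be tested at the points of $R$, which do not belong to the configuration. Each of them
then has a fixed budget, and has to pay for every line it pierces. The resulting bound is
good when $P$ determines few lines. In the second step we use an inequality of
Abe \cite{Abe14}, from the theory of free line arrangements, to show that $P$ does determine
few lines when all its degrees are small.

\section{Proof of Theorem \ref{theorem:main}}
\label{sec:main}

It is enough to treat the complex plane. We represent points of a projective space by
non-zero vectors. We begin with the form of the theorem of Barthe and Forster that we need
(compare \cite{KL26}), and include its short proof.

\begin{lemma}\label{lemma:isotropic}
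Let $v_1, \ldots, v_n$ be non-zero vectors in $\C^D$, not necessarily distinct, and put
$T=n/D$. Assume that every linear subspace $W$ contains at most $T \dim W$ of them.
Then for every $\eta>0$ there is an invertible linear map $A$ such that the unit vectors
$u_i=Av_i/|Av_i|$ satisfy
$$\sum_{i=1}^{n} |\ip{u_i}{w}|^2 \leq T+\eta \qquad \mbox{for every unit vector } w.$$
\end{lemma}

\noindent {\bf Proof.}
By a theorem of Edmonds \cite{Edmonds65}, a finite family of vectors can be partitioned into
$n$ linearly independent subfamilies provided that every subfamily of rank $\rho$ has at most
$n\rho$ members. This holds for the family that consists of $D$ copies of each $v_i$.
The family has $nD$ members, so all $n$ parts are bases. Hadamard's inequality, applied to
each of these bases, gives $\prod_i |Av_i|^D \geq c\,|\det A|^n$ with $c>0$ independent of $A$.
Hence the function
$$\Phi(A)=\sum_{i=1}^{n} \log |Av_i|^2-T\log|\det A|^2$$
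is bounded from below on the invertible maps.

Fix $t \in (0,1)$ so small that $\varepsilon=t(T+\eta)+T\log(1-t)$ is positive, and choose
$A$ with $\Phi(A)<\inf \Phi+\varepsilon$. Suppose that a unit vector $w$ violates the
assertion. Let $C$ be the map that multiplies $w$ by $\sqrt{1-t}$ and fixes $w^{\perp}$
pointwise. Then
$$\Phi(CA)-\Phi(A)=\sum_{i=1}^{n} \log\bigl(1-t|\ip{u_i}{w}|^2\bigr)-T\log(1-t)
< -t(T+\eta)-T\log(1-t)=-\varepsilon,$$
contrary to the choice of $A$.
\bbox

\medskip

Next we record what happens on a single line. Let $u_1, \ldots, u_b$ be unit vectors in a
two-dimensional subspace $U$. The Hermitian operator $M=\sum_i u_iu_i^*$ on $U$ has trace $b$,
so its eigenvalues are $(b+z)/2$ and $(b-z)/2$ for some $z \geq 0$. Computing the trace of
$M^2$ we get
\begin{equation}\label{eq:pairs}
\sum_{i \neq j} |\ip{u_i}{u_j}|^2=\frac{b^2+z^2}{2}-b,
\end{equation}
where here and below such sums run over ordered pairs. The smaller eigenvalue gives
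\begin{equation}\label{eq:cost}
\sum_{i=1}^{b} |\ip{u_i}{w}|^2 \geq \frac{b-z}{2} \qquad \mbox{for every unit vector } w \in U.
\end{equation}

Now let $P$ and $R$ be as in the theorem and put $m=|R|$. If $m>(n+1)/2$, then
$m \geq n/2+1$ and there is nothing to prove. We therefore assume that
\begin{equation}\label{eq:small}
m \leq \frac{n+1}{2}.
\end{equation}
Denote by $\cL$ the set of lines determined by $P$, and for $L \in \cL$ put $b_L=|P \cap L|$.
Let $k$ be the average degree of a point of $P$. By (\ref{eq:degree}) we have $k \leq m$.
Counting incidences and pairs of points gives
\begin{equation}\label{eq:counts}
\sum_{L \in \cL} b_L=nk, \qquad \sum_{L \in \cL} b_L^2=n(n-1)+nk.
\end{equation}

\begin{claim}\label{claim:first}
We have $k=\frac{n}{3}+1+n\sigma^2$ for some $\sigma \geq 0$, and
$$m \geq \frac{3}{2}\left(k-\sigma\sqrt{|\cL|}\right).$$
\end{claim}

\noindent {\bf Proof.}
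For every $L \in \cL$ there is a point of $P$ off $L$, and its degree is at least $b_L$.
By (\ref{eq:degree}) and (\ref{eq:small}), and because $n \geq 3$, we get
$b_L \leq (n+1)/2 \leq 2n/3$. Also $1 \leq n/3$. Hence Lemma~\ref{lemma:isotropic} applies to
$P$ with $D=3$. Fix $\eta>0$, apply the map given by the lemma to both $P$ and $R$, and let
$u_x$ be a unit vector representing the point $x \in P \cup R$. For $L \in \cL$ let $z_L$ be
the number $z$ associated above with the vectors $u_p$, $p \in P \cap L$.

We first take $w=u_q$ in the lemma and sum over $q \in P$. Every pair of distinct points of $P$
lies on exactly one line of $\cL$, so by (\ref{eq:pairs})
$$\sum_{L \in \cL} \left(\frac{b_L^2+z_L^2}{2}-b_L\right)
=\sum_{p \neq q} |\ip{u_p}{u_q}|^2 \leq n\left(\frac{n}{3}+\eta-1\right).$$
In view of (\ref{eq:counts}) this reads
\begin{equation}\label{eq:z}
\sum_{L \in \cL} z_L^2 \leq n\left(k-\frac{n}{3}-1\right)+2n\eta.
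\end{equation}
As $\eta$ is arbitrary, $k \geq n/3+1$, which is Langer's inequality. Thus $\sigma$ is well
defined, and the right hand side of (\ref{eq:z}) equals $n^2\sigma^2+2n\eta$.

We now take $w=u_r$ for a point $r \in R$. Since $r \notin P$, the lines of $\cL$ through $r$
meet $P$ in pairwise disjoint sets. Therefore, by (\ref{eq:cost}),
$$\frac{n}{3}+\eta \geq \sum_{p \in P} |\ip{u_p}{u_r}|^2
\geq \sum_{L \in \cL,\ r \in L} \frac{b_L-z_L}{2}.$$
The terms on the right are non-negative, and every line of $\cL$ passes through some
$r \in R$. Summing over $R$, and then using the Cauchy--Schwarz inequality and (\ref{eq:z}),
we obtain
$$m\left(\frac{n}{3}+\eta\right) \geq \sum_{L \in \cL} \frac{b_L-z_L}{2}
\geq \frac{1}{2}\left(nk-\sqrt{|\cL|\,(n^2\sigma^2+2n\eta)}\right).$$
The claim follows by letting $\eta$ tend to $0$.
\bbox

\subsection{Bounding the number of lines}

To make use of Claim~\ref{claim:first} we need an upper bound on $|\cL|$. It comes from the
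following theorem, in which the set $R$ plays no role.

\begin{theorem}[Abe \cite{Abe14}]\label{theorem:Abe}
Let $P$ be a set of $n$ non-collinear points in $\CP^2$, and let $p \in P$ have degree $e$. Then
$$\sum_{L \in \cL,\ p \notin L} (b_L-1) \geq (e-1)(n-e).$$
\end{theorem}

Abe states this as an inequality for the characteristic polynomial of the dual line
arrangement, and his proof rests on a theorem of Yoshinaga \cite{Yoshinaga05} on logarithmic
vector fields. For the convenience of the reader we give a version of their argument that uses
only linear algebra.

\medskip

\noindent {\bf Proof.}
Put $N=n-1$ and denote the sum in the theorem by $B$. Choose affine coordinates in which $p$ is
the point at infinity of the $y$-axis, and every other point $q=(x_q,y_q)$ of $P$ is finite.
These $N$ points lie on $e$ vertical lines $x=\xi_i$. Let $n_i$ be the number of them on the
$i$th vertical line, so that $\sum_i n_i=N$.

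Let $t$ be a large integer. To a pair $(f,g)$ of polynomials of degree at most $t$ in two
variables $X,Y$ we assign the $N$ polynomials
$$h_q(X)=f(X,\,y_q-x_qX)+x_q\,g(X,\,y_q-x_qX), \qquad q \in P \setminus \{p\}.$$
This is a linear map from a space of dimension $(t+1)(t+2)$ to a space of dimension $N(t+1)$.
We estimate the dimension of its kernel $K$ from both sides.

For the lower bound we find linear conditions on the image. Let $L \in \cL$ be a line not
through $p$, with equation $y=sx+c$. For $q \in L$ we have $y_q-x_qX=c-x_q(X-s)$. Hence, as $q$
ranges over $P \cap L$, the coefficient of $(X-s)^j$ in $h_q$ is a polynomial in $x_q$ of degree
at most $j+1$. The $b_L$ numbers $x_q$ are distinct, so this gives $b_L-2-j$ conditions for each
$0 \leq j \leq b_L-2$, and $\binom{b_L-1}{2}$ conditions in total. Similarly, as $q$ ranges over
the points on the $i$th vertical line, the coefficient of $X^{t-j}$ in $h_q$ is a polynomial in
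$y_q$ of degree at most $j$. This gives $n_i-1-j$ conditions for each $0 \leq j \leq n_i-1$, and
$\binom{n_i}{2}$ conditions in total.

Different lines through $q$ have different slopes. By Hermite interpolation, when $t$ is large
all the coefficients of $h_q$ mentioned above can be prescribed independently. Therefore all
our conditions are linearly independent. Since $\binom{b}{2}-\binom{b-1}{2}=b-1$, and every
pair of points lies on exactly one line, their number is $\binom{N}{2}-B$. We conclude that
\begin{equation}\label{eq:lower}
\dim K \geq (t+1)(t+2)-N(t+1)+\binom{N}{2}-B.
\end{equation}

For the upper bound we pass to leading terms. Call a pair $(f,g)$ of homogeneous polynomials of
the same degree \emph{good} if $(Y+\xi_iX)^{n_i}$ divides $f+\xi_ig$ for every $i$. Let $E_j$ be
the space of good pairs of degree $j$. If $(f,g) \in K$, then $f+\xi_ig$ is divisible by the
$n_i$ distinct polynomials $Y+\xi_iX-y_q$ with $x_q=\xi_i$. So the homogeneous part of top
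degree of the pair $(f,g)$ is good, and $\dim K \leq \sum_{j \leq t} \dim E_j$.

Let $(f_0,g_0)$ be a non-zero good pair of the smallest possible degree $a$. Being good amounts
to at most $N$ linear conditions on $2(j+1)$ coefficients, and so $a \leq N/2$.
For $(f,g) \in E_j$ the polynomial
$$fg_0-gf_0=(f+\xi_ig)g_0-g(f_0+\xi_ig_0)$$
has degree $j+a$ and is divisible by $\prod_i (Y+\xi_iX)^{n_i}$, which has degree $N$. If it
vanishes, then $(f,g)=\frac{\varphi}{\psi}(f_0,g_0)$ with $\varphi$ and $\psi$ homogeneous and
coprime. In that case $\psi$ divides $f_0$ and $g_0$. The pair $(f_0/\psi,g_0/\psi)$ is good,
because its products with $\varphi$ and with $\psi$ are good and no $Y+\xi_iX$ divides both of
these. By the minimality of $a$ the polynomial $\psi$ is constant. Thus the kernel of the linear
map $(f,g) \mapsto fg_0-gf_0$ on $E_j$ consists of the polynomial multiples of $(f_0,g_0)$, and
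$$\dim E_j \leq \max(j-a+1,0)+\max(j-(N-a)+1,0).$$
Summing over $j \leq t$ we get
$$\dim K \leq \binom{t-a+2}{2}+\binom{t-(N-a)+2}{2}
=(t+1)(t+2)-N(t+1)+\binom{a}{2}+\binom{N-a}{2}.$$
Together with (\ref{eq:lower}) this gives $B \geq a(N-a)$.

It remains to bound $a$ from below. The polynomial
$Xf_0-Yg_0=X(f_0+\xi_ig_0)-(Y+\xi_iX)g_0$ is divisible by each of the $e$ linear forms
$Y+\xi_iX$. If it is not zero, then $a \geq e-1$. If it is zero, then
$(f_0,g_0)=(\varphi Y,\varphi X)$ for some $\varphi$ of degree $a-1$, and $\varphi$ is divisible
by $\prod_i (Y+\xi_iX)^{n_i-1}$. In this case $a \geq N-(e-1)$. In either case
$\min(e-1,N-(e-1)) \leq a \leq N/2$, and so
$B \geq a(N-a) \geq (e-1)(N-(e-1))=(e-1)(n-e)$.
\bbox

\medskip

We return to the sets $P$ and $R$ of Theorem~\ref{theorem:main}, still assuming (\ref{eq:small}).

\begin{claim}\label{claim:second}
$|\cL| \leq k^2-k+1$.
\end{claim}

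\noindent {\bf Proof.}
Choose a point $p \in P$ whose degree $e$ is at least $k$. By (\ref{eq:degree}) and
(\ref{eq:small}) we have $e \leq (n+1)/2$. The function $(x-1)(n-x)$ is increasing for
$x \leq (n+1)/2$, so $(e-1)(n-e) \geq (k-1)(n-k)$. The sum of $b_L-1$ over the lines through $p$
is $n-1$. Hence, by Theorem~\ref{theorem:Abe},
$$nk-|\cL|=\sum_{L \in \cL} (b_L-1) \geq n-1+(k-1)(n-k)=nk-(k^2-k+1).$$
This is the required inequality.
\bbox

\medskip

We can now finish the proof. Recall that $k=n(\frac{1}{3}+\sigma^2)+1$. If $\sigma \geq 1/3$,
then $m \geq k \geq \frac{4}{9}n+1$. Suppose that $\sigma<1/3$. By Claim~\ref{claim:second} we
have $\sqrt{|\cL|} \leq k$, and so Claim~\ref{claim:first} gives
$$m \geq \frac{3}{2}k(1-\sigma)
=\frac{3}{2}\left(\frac{1}{3}+\sigma^2\right)(1-\sigma)\,n+\frac{3}{2}(1-\sigma).$$
The last term is greater than $1$, and the coefficient of $n$ is
$$\frac{3}{2}\left(\frac{1}{3}+\sigma^2\right)(1-\sigma)
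=\frac{4}{9}+\frac{3}{2}\left(\frac{1}{3}-\sigma\right)^3>\frac{4}{9}.$$
This completes the proof of Theorem~\ref{theorem:main}.
\bbox

\section{A higher dimensional version of Theorem \ref{theorem:main}}
\label{sec:space}

In this section we prove Theorem~\ref{theorem:space}. A set that spans $\CP^d$ may have too many
points in a flat for Lemma~\ref{lemma:isotropic} to apply. As in \cite{DSW17,KL26}, we get
around this by passing to quotients by the crowded flats. Here we need a whole chain of such
flats, and we also have to count the lines that join different layers of the chain.

Put $D=d+1$. Fix a real number $\beta \geq \frac{2+\sqrt{2}}{4}$ and let
$\alpha=\frac{1}{2}-\frac{1}{16\beta}$. Then $0<\alpha<\frac{1}{2}$. Moreover $2\alpha \leq \beta$,
because this is equivalent to $8\beta^2-8\beta+1 \geq 0$. We will show that
\begin{equation}\label{eq:general}
|R| \geq (\alpha D-\beta)n.
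\end{equation}
For $\beta=\frac{2+\sqrt{2}}{4}$ we have $\alpha=\beta/2$, and (\ref{eq:general}) is the first
assertion of the theorem. For $D \geq 12$ we may take $\beta=\sqrt{D}/4$, and then
(\ref{eq:general}) is the second assertion.

\begin{claim}\label{claim:line}
Let $b \geq 2$ and let $u_1, \ldots, u_b,w$ be unit vectors in a two-dimensional subspace. Then
$$\sum_{i=1}^{b} |\ip{u_i}{w}|^2 \geq \sum_{i \neq j} \left(\alpha-\beta|\ip{u_i}{u_j}|^2\right).$$
\end{claim}

\noindent {\bf Proof.}
By (\ref{eq:pairs}) and (\ref{eq:cost}), the left hand side minus the right hand side is at least
$$\frac{b-z}{2}-\alpha b(b-1)+\frac{\beta b(b-2)}{2}+\frac{\beta z^2}{2}.$$
We have $\frac{\beta z^2}{2}-\frac{z}{2} \geq -\frac{1}{8\beta}=2\alpha-1$. So the expression above
is at least
$$(b-2)\left[\left(\frac{1}{2}-\alpha\right)+b\left(\frac{\beta}{2}-\alpha\right)\right],$$
which is non-negative.
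\bbox

\medskip

We define linear subspaces $\{0\}=F_0 \subset F_1 \subset \cdots \subset F_s=\C^D$ as follows.
Given $F_{j-1}$, let $F_j$ be a subspace that strictly contains it and maximizes the ratio between
the number of points of $P$ in $F_j \setminus F_{j-1}$ and $\dim F_j-\dim F_{j-1}$.
Let $P_j$ and $R_j$ be the sets of points of $P$ and of $R$ in $F_j \setminus F_{j-1}$, and put
$$n_j=|P_j|, \qquad D_j=\dim F_j-\dim F_{j-1}, \qquad T_j=n_j/D_j, \qquad N_j=n_1+\cdots+n_{j-1}.$$
Since $P$ spans $\CP^d$, every $T_j$ is positive. Since $F_{j+1}$ was a candidate when $F_j$ was
chosen, $T_1 \geq T_2 \geq \cdots \geq T_s$.

\begin{claim}\label{claim:layer}
For every $j$ we have $|R_j| \geq D_jN_j+(\alpha D_j-\beta)n_j$.
\end{claim}

\noindent {\bf Proof.}
By the choice of $F_j$, the images of the points of $P_j$ in the quotient $F_j/F_{j-1}$ satisfy the
hypothesis of Lemma~\ref{lemma:isotropic} with $T=T_j$. Fix $\eta>0$, identify the quotient with
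$\C^{D_j}$, and apply the map given by the lemma. For $x \in P_j \cup R_j$ let $u_x$ be the
resulting unit vector. Then
\begin{equation}\label{eq:budget}
\sum_{r \in R_j} \sum_{p \in P_j} |\ip{u_p}{u_r}|^2 \leq |R_j|(T_j+\eta), \qquad
\sum_{\substack{p,q \in P_j \\ p \neq q}} |\ip{u_p}{u_q}|^2 \leq n_j(T_j+\eta-1).
\end{equation}

Let $L$ be a line determined by $P$ that lies in $F_j$ but not in $F_{j-1}$. Let $c_L$ be the number
of pairs that consist of a point of $P \cap L$ in $F_{j-1}$ and a point of $P_j \cap L$.
We assert that
\begin{equation}\label{eq:oneline}
\sum_{r \in R_j \cap L}\ \sum_{p \in P_j \cap L} |\ip{u_p}{u_r}|^2 \geq
c_L+\sum_{\substack{p,q \in P_j \cap L \\ p \neq q}} \left(\alpha-\beta|\ip{u_p}{u_q}|^2\right).
\end{equation}
There are two cases.

\medskip

\noindent {\bf Case 1.} The line $L$ misses $F_{j-1}$. Then $c_L=0$, and $L$ contains at least two
points of $P_j$ and at least one point of $R_j$. Their vectors lie in a two-dimensional subspace of
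the quotient, so (\ref{eq:oneline}) follows from Claim~\ref{claim:line}.

\medskip

\noindent {\bf Case 2.} The line $L$ meets $F_{j-1}$ in one point $o$. All other points of $L$ have
proportional images in the quotient, so every inner product in (\ref{eq:oneline}) has absolute
value $1$. As $\alpha \leq \beta$, the sum on the right is at most $0$. If $o \notin P$, then $c_L=0$
and we are done. If $o \in P$, then a point of $R$ on $L$ is different from $o$, and hence belongs to
$R_j$. The left hand side is then at least $|P_j \cap L|=c_L$.

\medskip

Now sum (\ref{eq:oneline}) over all these lines. Each pair $(r,p)$ is counted at most once on the
left. Each pair of distinct points of $P_j$ is counted on exactly one line on the right, and
$\sum_L c_L=N_jn_j$. Using (\ref{eq:budget}) and $\alpha \leq \beta$ we obtain
$$|R_j|(T_j+\eta) \geq N_jn_j+\alpha n_j(n_j-1)-\beta n_j(T_j+\eta-1)
\geq N_jn_j+\alpha n_j^2-\beta n_j(T_j+\eta).$$
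The claim follows by letting $\eta$ tend to $0$ and dividing by $T_j$.
\bbox

\medskip

For $i<j$ the inequality $T_i \geq T_j$ says that $D_in_j \leq D_jn_i$. Hence
$$Dn=\sum_{i,j} D_jn_i \leq \sum_{j} (2D_jN_j+D_jn_j).$$
The sets $R_j$ are pairwise disjoint and $2\alpha \leq 1$. So Claim~\ref{claim:layer} gives
$$|R| \geq \alpha\sum_{j} (2D_jN_j+D_jn_j)-\beta n \geq (\alpha D-\beta)n.$$
This proves (\ref{eq:general}), and with it Theorem~\ref{theorem:space}.
\bbox

\section{Six points in general position}
\label{sec:six}

We end with the example promised in the introduction. In homogeneous coordinates, let $P$ consist of
$$a=(1,0,0), \quad b=(0,1,0), \quad c=(0,0,1), \quad a'=(9,4,8), \quad b'=(8,9,4), \quad c'=(4,8,9).$$
The matrix with rows $a',b',c'$ has no zero entry, its $2 \times 2$ minors are $\pm 28$, $\pm 49$, and
$\pm 56$, and its determinant is $441$. Hence $P$ is in general position. Let $R$ consist of the six
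points in the following table. Each is listed with lines that pass through it, and all fifteen lines
determined by $P$ appear.
$$
\begin{array}{ll@{\qquad\qquad}ll}
r_1=(0,1,2): & aa',\ bc,\ b'c' & r_4=(81,36,16): & ab',\ ca' \\
r_2=(2,0,1): & bb',\ ca,\ c'a' & r_5=(81,64,72): & ac',\ ba' \\
r_3=(1,2,0): & cc',\ ab,\ a'b' & r_6=(8,9,18):   & bc',\ cb'
\end{array}
$$

\begin{claim}\label{claim:six}
No cubic curve contains $P \cup R$.
\end{claim}

\noindent {\bf Proof.}
A cubic form that vanishes at $a,b,c,r_1,r_2,r_3$ can be written as
$$\lambda_1\,yz(z-2y)+\lambda_2\,zx(x-2z)+\lambda_3\,xy(y-2x)+\mu\,xyz.$$
It vanishes at $a'$, $b'$, and $c'$ if and only if
$7(\lambda_2+\lambda_3)=7(\lambda_3+\lambda_1)=7(\lambda_1+\lambda_2)=4\mu$.
So there is only one cubic through these nine points. It is $(z-2y)(x-2z)(y-2x)=0$, the union of the
lines $aa'$, $bb'$, and $cc'$, and it does not pass through $r_4$.
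\bbox

\medskip

The point $r_1$ lies between $b$ and $c$ in the affine plane $x+y+z=1$. Indeed, by the theorem of
Keller and Pinchasi \cite{KP19}, such an example must have a piercing point inside a segment.

\end{document}
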